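\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\msn}{\par\medskip\noindent}
\newcommand{\bsn}{\par\bigskip\noindent}
\newcommand{\sk}{\par\smallskip}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\J}{{\mathcal J}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\af}{{\mathfrak a}}
\newcommand{\mf}{{\mathfrak m}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\ep}{\varepsilon}
\newcommand{\alt}{\widetilde{\alpha}}
\newcommand{\dd}{\partial}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\Gr}{{\rm Gr}}
\newcommand{\Ch}{{\rm Ch}}
\newcommand{\JC}{{\rm JC}}
\newcommand{\q}{\quad}
\newcommand{\ges}{\geqslant}
\newcommand{\les}{\leqslant}
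\begin{document}
\title[A chain rule]{A chain rule for filtered $\D$-modules\\and for multiplier ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We extend the Thom-Sebastiani theorem for multiplier ideals of Maxim, Saito and Sch\"urmann from $f_1+f_2$ to $g(f_1,\dots,f_r)$ with $g$ arbitrary, to all coefficients, and to every step of the Hodge filtration on the $V$-filtration. Separation of variables is replaced by a \L ojasiewicz type inequality for the forms $df_a/f_a$. We show that this inequality is necessary and sufficient for the filtered formula to hold for all $g$. Without it one inclusion remains true, and equality holds after a general rescaling of the $f_a$. For holomorphic functions in separate variables we also prove the formula for multiplier ideals with any plurisubharmonic weight in place of $g$.
\end{abstract}
\maketitle
\centerline{\bf Introduction}
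\bsn
Let $Y$, $Z$ be smooth irreducible complex algebraic varieties, and $S:=\C^r$ with coordinates $t_1,\dots,t_r$. Take non-constant regular functions $f_1,\dots,f_r$ on $Y$, and a regular function $g$ on $S\times Z$. Put $f:=(f_1,\dots,f_r)$ and
$$h(y,z):=g(f(y),z)\q\hbox{on}\q W:=Y\times Z.$$
We always assume $h\ne0$. For $\al\in\Q_{\ges0}$ and $\be,\ga\in\Q_{\ges0}^r$, let $\J(h^\al)$, $\J(f^\be)$, $\J(t^\ga g^\al)$ be the multiplier ideals of the divisors of $h^\al$, $\prod_af_a^{\be_a}$, $\prod_at_a^{\ga_a}g^\al$, see \cite{La}. Set $\one:=(1,\dots,1)$. We consider the following condition: locally on $Y$ in the classical topology, there is a constant $C$ with
$$\sum_a|w_af_a(y)|\les C\,\Bigl\|\sum_aw_a\,df_a(y)\Bigr\|\q\q(\forall\,w\in\C^r).\leqno{\rm(L)}$$
We say that $f$ is {\it in separate variables} if $Y=Y_1\times\dots\times Y_r$ and $f_a$ is a function on $Y_a$ with no nonzero critical value. (The last requirement is met after removing finitely many fibers.) Such an $f$ satisfies (L). So do many other maps, for instance the leading principal minors of a generic matrix, see Remarks~(1.6) below.
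\msn
{\bf Theorem~1.} {\it For every $\al\in\Q_{\ges0}$ we have
$$\J(h^\al)\subset\sum_{\be+\ga=\one}\J(f^\be)\cdot f^*\J(t^\ga g^\al),\leqno(1)$$
where $\be,\ga$ run over $(\Q\cap(0,1))^r$. Equality holds if $f$ satisfies {\rm(L)}. For arbitrary $f$, equality holds with $f$ replaced by $cf:=(c_1f_1,\dots,c_rf_r)$ for general $c\in(\C^*)^r$.}
\msn
The first factor in (1) depends only on $f$, and the second only on $g$. For $f$ in separate variables, $g=t_1+t_2$ and $\al<1$, we recover the formula
$$\J((f_1+f_2)^\al)=\sum_{\al_1+\al_2=\al}\J(f_1^{\al_1})\boxtimes\J(f_2^{\al_2})$$
of Maxim, Saito and Sch\"urmann \cite[Theorem 1]{MSS}, see Example~(2.6)(i) below. Their addition theorem for the sets $\JC$ of jumping coefficients generalizes as follows.
\msn
{\bf Corollary~1.} {\it Assume that $f$ is in separate variables and $Z$ is a point. A number $\al>0$ is a jumping coefficient of $h$ at some point of $f^{-1}(0)$ if and only if the family $\al'\mapsto\J(t^{\one-b}g^{\al'})_0$ jumps at $\al$ for some $b\in\prod_a\bigl(\JC(f_a)\cap(0,1]\bigr)$.}
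\msn
Theorem~1 is the lowest step of a formula for filtered $\D$-modules. Let
$$\B_f=\OO_Y[\dd_{t_1},\dots,\dd_{t_r}],\q\B_g=\OO_{S\times Z}[\dd_\tau],\q\B_h=\OO_W[\dd_\tau]$$
be the direct images of the structure sheaves by the graph embeddings, with $F$ the filtration by order. A section of $\B_f$ acts on $\B_g$ as a differential operator, with values in $\B_h=f^*\B_g$:
$$\Bigl(\sum_km_k\dd_t^k\Bigr)*e:=\sum_k(-1)^{|k|}\,m_k\,f^*(\dd_t^ke).$$
On $\B_h$ we have the $V$-filtration of Kashiwara and Malgrange. On $\B_f$ and $\B_g$ we use the multivariate $V$-filtrations of \cite{Sab}, \cite{DY2}, taken along $t_1,\dots,t_r$ and along $t_1,\dots,t_r,\tau$ respectively. The definitions that we work with are given in (1.2) and (2.1) below. Our main result is the following.
\msn
{\bf Theorem~2.} (i) {\it For all $\al\in\Q_{\ges0}$ and $p\in\N$ we have, with $\be,\ga$ as in $(1)$,}
$$F_pV^{>\al}\B_h\subset\sum_{\be+\ga=\one}\,\sum_{q=0}^p\,F_qV^{>\be}\B_f*F_{p-q}V^{>(\ga,\al)}\B_g.\leqno(2)$$
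(ii) {\it There is a dense Zariski-open set of $c\in(\C^*)^r$ for which $(2)$, with $f$ replaced by $cf$, is an equality for all $\al$ and $p$.}
\sk\noindent
(iii) {\it For a given $f$, the inclusion $(2)$ is an equality for all $Z$, $g$, $\al$, $p$ if and only if $f$ satisfies {\rm(L)}.}
\msn
The Hodge ideals of $h$ are read off from the left-hand side of (2) by \cite[Theorem A]{MP}. So are the {\it higher multiplier ideals} $\J_p(h^\al)$, defined by $\Gr^F_pV^{>\al}\B_h=\J_p(h^\al)\,\dd_\tau^p$, see \cite{SY}. For $\al\in[0,1)$ these are the microlocal multiplier ideals of \cite{MSS} with coefficient $p+\al$. We define $\J_q(t^\ga g^\al)$ in the same way from $F_qV^{>(\ga,\al)}\B_g$, and write $\alt$ for the minimal exponent.
\msn
{\bf Corollary~2.} {\it Assume that $f$ is in separate variables. Then
$$\J_p(h^\al)=\sum_{\be+\ga=\one}\,\sum_{|k|+q=p}\,\prod_a\J_{k_a}(f_a^{\be_a})\cdot f^*\Bigl(\prod_a(\dd_{t_a}g)^{k_a}\cdot\J_q(t^\ga g^\al)\Bigr).\leqno(3)$$
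If $Z$ is a point, $g(0)=0$ and $y\in f^{-1}(0)$, then $\alt_y(h)$ depends only on $g$ and the numbers $\alt_{y_a}(f_a)$. If moreover $dg(0)=0$, it depends only on $g$ and the log canonical thresholds of the $f_a$ at $y_a$, and it equals $\alt_0(g)$ when these thresholds are all $1$.}
\msn
The results above are algebraic. In the analytic category we treat only $p=0$ and separate variables, but there the outer function may be replaced by any weight. For $\varphi$ plurisubharmonic, $\J(\varphi)$ denotes the ideal of germs $u$ with $|u|^2e^{-2\varphi}$ locally integrable.
\msn
{\bf Theorem~3.} {\it Let $f_a:(Y_a,y_a)\to(\C,0)$ be non-constant holomorphic germs on complex manifolds, and $\varphi\not\equiv-\infty$ a plurisubharmonic germ at $(0,z)\in\C^r\times Z$, with $Z$ a complex manifold. Then at $(y,z)$ we have}
$$\J(\varphi\circ f)=\sum_{\be+\ga=\one}\,\prod_a\J(f_a^{\be_a})\cdot f^*\J\Bigl(\varphi+\sum_a\ga_a\log|t_a|\Bigr).\leqno(4)$$
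\sk
For the sum $f_1+f_2$, the microlocal multiplier ideals are computed in \cite[Theorem 2.2]{MSS}, and the theorem for mixed Hodge modules is in \cite{Sa4}. Further results on sums are in \cite{SY}, \cite{DP}, \cite{LY}. Composite functions were studied by N\'emethi \cite{Ne} and by Guibert, Loeser and Merle \cite{GLM1}, \cite{GLM2}. Those papers describe Milnor fibers and their motivic analogues, and do not determine the ideals. Conditions related to (L) occur in the theory of morphisms without slope \cite{Ma}.
\sk
The microlocalization used in \cite{MSS} is tied to the additive group, and we use the torus instead. We first compute the Hodge filtration for the whole family $g(cf)$, by a vanishing theorem on $\PP^1$, and then restrict to $c=\one$. Condition (L) makes this restriction non-characteristic. The idea of passing to general coefficients comes from the argument of Musta\c{t}\u{a} in \cite[Remark 2.7]{MSS}. Indeed the inclusion (1) and its generic version are close to the restriction theorem combined with the summation formula of \cite{Mu}, \cite{Ta}. The description of $V$-filtrations through Hodge filtrations of twisted localizations is due to Davis and Vilonen \cite{DV} and to Davis and Yang \cite{DY1}, \cite{DY2}. The vanishing argument is a toric analogue of the one for abelian varieties in \cite{PS}.
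\sk
Section 1 proves a chain rule for arbitrary mixed Hodge modules, Theorem~(1.5). Section 2 deduces Theorems~1 and 2 and their corollaries from it, and gives an independent proof of Theorem~3.
\bigskip\bigskip
\centerline{\bf 1. Chain rule for Hodge modules}
\bsn
This section introduces the $V$-filtration along several functions, shows that it generates the Hodge filtration of a graph embedding, and derives Theorem~(1.5).
\msn
{\bf 1.1.~Hodge modules.} The algebraic assertions are local on $Y$ and $Z$. We therefore take these to be affine, and identify a quasi-coherent sheaf on an affine variety with its module of sections. A {\it Hodge module} is an algebraic mixed Hodge module with scalars extended to $\overline\Q$ as in \cite[Section 1.4]{DY1}. We denote it by its underlying left $\D$-module. Tate twists are chosen so that $\Gr^F_p\OO=0$ for $p\ne0$, and so that $F$ is not shifted by graph embeddings or by non-characteristic pull-backs. We use the following facts. For (H1--4) see \cite[Sections 3.2 and 3.5]{Sa1} and \cite[Sections 2--4]{Sa2}; (H5) is \cite[Theorem 3.2]{Gi}.
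\msn
(H1) Morphisms of Hodge modules are strict for $F$. External products, and tensor products with admissible variations, are Hodge modules with the product filtration. The filtered direct image by a projective morphism is strict, and induces the Hodge filtration on the cohomology modules.
\msn
(H2) Let $j:U\hookrightarrow X$ be a principal open subset of a smooth variety. The functor $j_*$ on Hodge modules is exact, and the module underlying $j_*M$ is $M$. We write
$$F^X_pM:=F_p\,j_*M\subset F_pM.$$
This depends only on the filtered $\D_U$-module $(M,F)$. A Hodge module on $X$ on which the equation of $X\setminus U$ acts bijectively is the direct image of its restriction to $U$.
\msn
(H3) Let $K$ be a Hodge module on $X\times\C$, with $v$ the coordinate on $\C$. Its $V$-filtration along $v=0$ is indexed discretely by $\Q$, with $\dd_vv-\be$ nilpotent on $\Gr_V^\be K$. For $\be>0$ the module $V^\be K$ is unchanged by inverting $v$, and $F_pV^\be K=V^\be K\cap(F_pK)[v^{-1}]$. If $v$ acts bijectively on $K$, the inclusion of
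$$V^1K\longrightarrow V^1K\,dv/v$$
in the relative de Rham complex of $K$ is a filtered quasi-isomorphism. If $K$ has no nonzero quotient supported on $v=0$, then $F_pK=\sum_{i\ges0}\dd_v^iF_{p-i}V^{>0}K$.
\msn
(H4) With the same notation, $K/vK$ underlies a Hodge module on $X$, whose $F_p$ is the image of $F_pV^1K$. It is thus contained in the image of $F_pK$. The two agree where $\{v=0\}$ is non-characteristic for $K$.
\msn
(H5) If $U=\{\phi\ne0\}$, every point of the characteristic variety $\Ch(j_*M)$ is a limit of covectors $\xi+\kappa\,d\phi/\phi$ with $\xi\in\Ch(M)$ and $\kappa\to0$.
\msn
{\bf 1.2.~$V$-filtration along several functions.} Let $U\subset X$ be as in (H2) with $X$ affine. Let $M$ be a Hodge module on $U$, and $u=(u_1,\dots,u_l)$ invertible functions on $U$. With $s=(s_1,\dots,s_l)$, set
$$F_p(M[s]u^s):=\sum_{k\in\N^l}F_{p-|k|}M\,s^ku^s.$$
Fix $\be\in\Q^l$ and $p\in\Z$, and take $n>0$ with $F_{p-n}M=0$. Let $I\subset\C[s]$ be an ideal of finite colength generated by rational forms of degree $\ges n$ in the $s_a+\be_a$. The quotient
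$$M_I:=M[s]u^s/I\,M[s]u^s$$
is a Hodge module on $U$. Indeed it is the tensor product of $M$ with the pull-back by $u$ of an admissible variation on $(\C^*)^l$, namely a quotient of the logarithm variation twisted by a rank one variation with finite monodromy. By the choice of $n$, the map $F_p(M[s]u^s)\to F_pM_I$ is bijective. Define
$$V_p^\be(M,u)\subset F_p(M[s]u^s)\q\hbox{as the inverse image of}\q F_p^XM_I.\leqno(1.2.1)$$
This is independent of $I$, since $j_*M_{I'}\to j_*M_I$ is strictly surjective for $I'\subset I$. For $u$ regular on $X$ and $\be\in\Q_{\ges0}^l$, it is the $p$-th Hodge piece of the multivariate $V$-filtration, see \cite[Section 5]{DY2}. We need only the definition (1.2.1) and the following consequences of (H1--2).
\msn
(a) $V_p^\be(M,u)$ is an $\OO_X$-module. The $s_a$ and the vector fields on $X$ send it into $V_{p+1}^\be(M,u)$. It does not change if $M$ is replaced by its direct image on a larger principal open set on which the $u_a$ are invertible.
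\msn
(b) Write $u=(u',u'')$, and let $I''$ be an ideal as above in the variables $s''$. Reduction modulo $I''$ identifies $V_p^\be(M,u)$ with $V_p^{\be'}(M_{I''},u')$.
\msn
(c) Let $e_a$ be the $a$-th unit vector. The map $m(s)u^s\mapsto u_a\,m(s+e_a)u^s$ sends $V_p^\be(M,u)$ onto $V_p^{\be+e_a}(M,u)$, since it induces filtered isomorphisms between the modules $M_I$.
\msn
(d) $V_p^{(\be,\ga)}(M\boxtimes N,(u,w))=\sum_qV_q^\be(M,u)\boxtimes V_{p-q}^\ga(N,w)$, since $j_*$ commutes with $\boxtimes$ by (H2).
\msn
(e) Let $w_i=\prod_au_a^{d_{ai}}$, where the integer matrix $d$ has linearly independent columns. The substitution $s=d\si$ defines a map $M[s]u^s\to M[\si]w^\si$ sending $V_p^{d\ga}(M,u)$ onto $V_p^\ga(M,w)$. Indeed, modulo the $n$-th powers of the maximal ideals it is a surjective morphism of Hodge modules, and it remains strictly surjective after applying $j_*$.
\msn
Let $T:=(\C^*)^l$ with coordinates $v_a$. The filtered module $M[s]u^s$ also underlies the direct image of $M$ by the graph embedding $U\hookrightarrow U\times T$, where $u^s=\delta(v-u)$ and $s_a=-\dd_{v_a}v_a$. So $F^{X\times T}_p(M[s]u^s)$ is defined.
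\msn
{\bf Proposition~1.3.} {\it We have
$$F_p^{X\times T}(M[s]u^s)=\sum_{\be\in\Q^l}V_p^\be(M,u).\leqno(1.3.1)$$
If $l=1$ and $u$ is regular on $X$, then $V_p^\be(M,u)$ is the intersection of the left-hand side with the step $V^\be$ of the $V$-filtration along $v=0$.}
\msn
{\it Proof.} Assume first $l=1$. Let $K$ be the Hodge module $j_*(M[s]u^s)$ on $X\times T$, and $\overline K$ its direct image on $X\times\PP^1$. Let $V^\bullet$ and $V'_\bullet$ be the $V$-filtrations of $\overline K$ along $v=0$ and $v=\infty$. We index both by the eigenvalues of $\dd_vv$, so that the second is increasing. Let
$$E_p^{\be,\be'}\subset V^\be\overline K\cap V'_{\be'}\overline K$$
be the quasi-coherent subsheaf of sections that lie in $F_pK$ over $X\times T$. We claim that for all $\be\in\Q$ and $p\in\Z$,
$$H^1(X\times\PP^1,E_p^{\be,\be})=0,\q\q H^0(X\times\PP^1,E_p^{\be,\be})=V_p^\be(M,u).\leqno(1.3.2)$$
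\sk
Set $L:=\OO_T[\si]v^{\si+1}/(\si+\be)^n$, and consider the direct image of $K\otimes L$ by $X\times T\to X$. Its cohomology in degree $1$ vanishes, since the morphism is affine. In degree $0$ it is the cokernel of $\dd_vv+\si=\si-s$ on $K[\si]/(\si+\be)^n$, that is, $M_I$ with $I=((s+\be)^n)$. Over $U$ its Hodge filtration is the one in (1.2). Hence it is $F^XM_I$ on $X$, by (H2).
\sk
We compute this direct image through $X\times\PP^1$, applying (H3) at $0$ and at $\infty$. It is the hypercohomology of the filtered complex in degrees $-1,0$ whose $p$-th step is
$$C_p:\q\bigoplus_{0\les i<n}E_{p-1-i}^{\be,\be}\,(\si+\be)^i\buildrel{\si-s}\over\longrightarrow\bigoplus_{0\les i<n}E_{p-i}^{\be,\be}\,(\si+\be)^i.$$
By strictness, ${\mathbb H}^1(C_p)=0$ and ${\mathbb H}^0(C_p)=F_p^XM_I$. Quasi-coherent sheaves on $X\times\PP^1$ have no $H^2$. So for $n=1$ the first equality says that $H^1(E_{p-1}^{\be,\be})\to H^1(E_p^{\be,\be})$ is surjective. As $E_p^{\be,\be}=0$ for $p\ll0$, we get the vanishing in (1.3.2).
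\sk
It follows that, for any $n$, the module $F_p^XM_I$ is the image of $\sum_i(s+\be)^iH^0(E_{p-i}^{\be,\be})$. This sum is $H^0(E_p^{\be,\be})$, since $sE_{p-1}^{\be,\be}\subset E_p^{\be,\be}$. Taking $n$ large and comparing with (1.2.1), we obtain (1.3.2). If $u$ is regular on $X$, the support of $\overline K$ does not meet $v=\infty$, and the last assertion of the proposition follows.
\sk
Choose a positive integer $m$ such that $V$ and $V'$ jump only on $\frac1m\Z$. For $\be<\be'$ in $\frac1m\Z$, put $\be^+:=\be+\frac1m$. The sequence
$$0\to E_p^{\be^+,\be}\to E_p^{\be,\be}\oplus E_p^{\be^+,\be'}\to E_p^{\be,\be'}\to0$$
is exact, as one checks separately over $v\ne\infty$ and over $v\ne0$. Its first term equals $E_p^{\be'',\be''}$ for any rational $\be''\in(\be,\be^+)$, and so has no $H^1$. Therefore
$$H^0(E_p^{\be,\be'})=V_p^\be(M,u)+H^0(E_p^{\be^+,\be'}).$$
By induction on $\be'-\be$, the left-hand side is contained in the sum of the $V_p^b(M,u)$ over $b\in\Q$. Since $F_pK$ is the union of the $H^0(E_p^{\be,\be'})$, this proves (1.3.1) for $l=1$.
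\sk
For $l>1$, write $u=(u',u_l)$ and $T=T'\times\C^*$. Apply the case $l=1$ on $X\times T'$ to $M':=M[s']u'^{\,s'}$. The left-hand side of (1.3.1) becomes $\sum_{\be_l}V_p^{\be_l}(M',u_l)$. Reduction modulo $I'':=((s_l+\be_l)^n)$ for $n\gg0$ identifies the term of index $\be_l$ with $F_p^{X\times T'}(M_{I''}[s']u'^{\,s'})$. By induction this is $\sum_{\be'}V_p^{\be'}(M_{I''},u')$. We conclude by (1.2)(b). This finishes the proof of Proposition~(1.3).
\msn
{\bf Note.} The last assertion together with (1.2)(b) shows that
$$V_p^\be(M,u)\ \hbox{decreases as $\be_a$ increases, if $u_a$ is regular on $X$.}\leqno(1.3.3)$$
Together with (H3) it also recovers the formula of \cite[Theorem 1.1]{DY1}. Namely, let $P$ be a Hodge module on $X$, let $u\in\OO(X)$ and $U=\{u\ne0\}$, and let $\iota$ be the graph embedding of $u$. Then
$$V_p^\be(P|_U,u)=F_pV^\be(\iota_*P)\q\q(\be>0).\leqno(1.3.4)$$
\msn
{\bf 1.4.~Pull-back and pairing.} We return to the notation of the introduction. Put $\phi:=f_1\cdots f_r$, $Y^\circ:=\{\phi\ne0\}$, $T:=(\C^*)^r$, and $\theta_a:=t_a\dd_{t_a}$. Let $M$ be a Hodge module on $Y^\circ\subset Y$, and $N$ a Hodge module on $T\times Z\subset S\times Z$. Define
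$$\pi:N[s]t^s\to N,\q\pi(s^ke\,t^s):=(-\dd_tt)^ke,\q\q V_q^\ga N:=\pi\bigl(V_q^\ga(N,t)\bigr).$$
By (1.2)(c) and (1.3.3) we have
$$t_aV_q^\ga N=V_q^{\ga+e_a}N\subset V_q^\ga N,\leqno(1.4.1)$$
so $V_q^\ga N$ is an $\OO_{S\times Z}$-module. Let $f^*N$ be the pull-back of $N$ to $Y^\circ\times Z$ as an $\OO$-module. For $m=\sum_km_ks^kf^s\in M[s]f^s$ and $e\in N$, set
$$m*e:=\sum_km_k\otimes f^*(\theta^ke)\in M\otimes f^*N.$$
The element $\dd_t^k\delta(t-f)$ corresponds to $\prod_a(-f_a)^{-k_a}s_a(s_a-1)\cdots(s_a-k_a+1)\,f^s$. So this pairing extends the one in the introduction. For subgroups $A$, $B$ we write $A*B$ for the span of the products.
\sk
Consider the map
$$\nu:Y^\circ\times Z\times T\to T\times Z,\q\nu(y,z,v):=(f(y)/v,z).$$
Then $M\otimes\nu^*N$ is a Hodge module, being the pull-back of $M\boxtimes N$ by an isomorphism. Let $K_0$ be its direct image on $W\times T$. By (H4) applied $r$ times,
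$$M\otimes f^*N=K_0\big/\textstyle\sum_a(v_a-1)K_0$$
is a Hodge module on $W$. As $\phi$ acts bijectively on it, we denote its Hodge filtration by $F^W$.
\sk
We say that {\rm(L$_M$)} holds if, locally on $Y$, there is a constant $C$ with
$$|\si|\les C\,\Bigl\|\xi+\sum_a\si_a\,df_a/f_a\Bigr\|\q\q(\si\in\C^r,\ \xi\in\Ch(M)\subset T^*Y^\circ).$$
For $M=\OO$ this is (L), by putting $w_a=\si_a/f_a$.
\msn
{\bf Theorem~1.5.} {\it We have
$$F_p^W(M\otimes f^*N)\subset\sum_{\be\in\Q^r}\,\sum_q\,V_q^\be(M,f)*V_{p-q}^{\one-\be}N.\leqno(1.5.1)$$
If $W\times\{c^{-1}\}$ is non-characteristic for $K_0$, then equality holds with $f$ replaced by $cf$. This is the case for general $c\in T$, and for every $c\in T$ if {\rm(L$_M$)} holds.}
\msn
{\it Proof.} We apply Proposition~(1.3) to
$$X:=W\times S,\q U:=Y^\circ\times Z\times T,\q u_a:=f_a/t_a,$$
and to the Hodge module $M\boxtimes N$ on $U$. Let $K$ be the Hodge module $j_*((M\boxtimes N)[s]u^s)$ on $X\times T$. By (1.3.1) and (1.2)(d),(e), the module $F_pK$ is spanned by the elements
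$$m(s)\,e(-s)\,u^s\q\hbox{with}\q m(s)f^s\in V_q^\be(M,f),\q e(s)t^s\in V_{p-q}^{-\be}(N,t),\leqno(1.5.2)$$
for all $\be\in\Q^r$ and $q\in\Z$.
\sk
The module $K$ is supported on $\{t_av_a=f_a\}$. This is also the graph of the morphism $W\times T\to S$ given by $t=f/v$. The direct image of $K_0$ by this second graph embedding agrees with $K$ over $U\times T$, and $\phi\,t_1\cdots t_r$ acts bijectively on it. By (H2) we get $K=K_0[\dd_{t_1},\dots,\dd_{t_r}]$ as filtered modules. Hence the projection
$$\rho:K\to K\big/\textstyle\sum_a\dd_{t_a}K=K_0$$
maps $F_pK$ onto $F_pK_0$.
\sk
We compute $\rho$. Up to a sign, which plays no role, $\delta(v-f/t)=t^\one v^{-\one}\delta(t-f/v)$. So for $x\in M\boxtimes N$ we have
$$\rho(x\,u^s)=v^{-\one}\,(t^\one x)|_{t=f/v}.$$
For $x\in(M\boxtimes N)[s]$ we have $\dd_{t_a}t_a(x\,u^s)=((\dd_{t_a}t_a-s_a)x)\,u^s$. Under $\rho$ we may therefore replace $s_a$ by the operator $\dd_{t_a}t_a$ acting on the coefficients. Since $t_a(\dd_{t_a}t_a)=\theta_at_a$, the image of the element (1.5.2), with $m(s)=\sum_km_ks^k$, is
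$$v^{-\one}\sum_km_k\otimes\nu^*\bigl(\theta^k\,t^\one\,\pi(e(s)t^s)\bigr).$$
Set $v=\one$ and use (1.4.1). We find that the right-hand side of (1.5.1) is exactly the image of $F_pK_0$ in $M\otimes f^*N$. By (H4) we get (1.5.1), with equality if $W\times\{\one\}$ is non-characteristic for $K_0$.
\sk
Replacing $f$ with $cf$ translates $K_0$ along $T$. This gives the second assertion. The variety $\Ch(K_0)$ lies in the union of the conormal bundles of the strata of an algebraic stratification. By generic smoothness, a general fiber of $W\times T\to T$ is thus non-characteristic.
\sk
Finally assume (L$_M$). By (H5), a point of $\Ch(K_0)$ is a limit of covectors whose components along $Y$ and $T$ are
$$\xi+\sum_a(\si_a+\kappa)\,df_a/f_a\q\hbox{and}\q-\sum_a\si_a\,dv_a/v_a,$$
where $\xi\in\Ch(M)$ and $\kappa\to0$. If the limit is conormal to a fiber of $W\times T\to T$, the first component tends to $0$. Then $\si+\kappa\one\to0$ by (L$_M$). So $\si\to0$, and the limit is the zero covector. This finishes the proof of Theorem~(1.5).
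\msn
{\bf Remarks~1.6.} (i) For $r=1$, condition (L$_M$) holds near $f^{-1}(0)$ for every $M$. Otherwise the curve selection lemma gives an arc $y(\tau)$ with $f(y(0))=0$, and $\xi(\tau)\in\Ch(M)$ over $y(\tau)$ for $\tau\ne0$, with $\xi+df/f\to0$. Pair this with $y'(\tau)$. The first term gives $0$, since $\Ch(M)$ is conic and Lagrangian. The second has a pole at $\tau=0$, a contradiction. For $M=\OO$ the condition also holds at every point where $df\ne0$. Adding the inequalities for the factors, we see that a map in separate variables satisfies (L). Likewise (L$_M$) holds near $f^{-1}(0)$ for $M=M_1\boxtimes\dots\boxtimes M_r$.
\sk
(ii) If there are vector fields $\xi_a$ on $Y$ with $\xi_af_b=\delta_{ab}f_b$, then (L) holds, because $w_af_a=\langle\sum_bw_b\,df_b,\xi_a\rangle$. This covers semi-invariants of a torus action with linearly independent characters, such as the leading principal minors of a generic matrix.
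\bigskip\bigskip
\centerline{\bf 2. Application to $V$-filtrations and multiplier ideals}
\bsn
Here we specialize Theorem~(1.5) to constant coefficients, prove that (L) is necessary, and then turn to plurisubharmonic weights.
\msn
{\bf 2.1.~Notation.} We regard $\B_f$, $\B_g$, $\B_h$ as submodules of
$$\OO_Y[1/\phi][s]f^s,\q\OO_{S\times Z}[1/t^\one g][\la]g^\la,\q\OO_W[1/\phi h][\la]h^\la,$$
where $\la=-\dd_\tau\tau$. The terms of (2) are taken in these larger modules. They are defined by
$$F_qV^\be\B_f:=V_q^\be(\OO,f),\q\q F_qV^{(\ga,\al)}\B_g:=\pi\bigl(V_q^{(\ga,\al)}(\OO,(t,g))\bigr),$$
where $\pi$ removes the variables $s$ attached to $t$, as in (1.4). The symbol $V^{>\be}$ denotes the sum of the $V^{\be'}$ with $\be'$ strictly larger than $\be$ in every coordinate. By (1.3.4), for one function and positive index this is the usual $V$-filtration.
\sk
For $\be\in\Q_{>0}^r$, write $\be=\be_0d$ with $d\in\Z_{>0}^r$. By (1.2)(e), the modules $V_0^\be(\OO,f)$ and $V_0^{\be_0}(\OO,f^d)$ are given by the same ideal. By (1.3.4) and \cite[Theorem 0.1]{BS}, this ideal is $\J(f^{(1-\ep)\be})$ for $0<\ep\ll1$. The same applies to $(t,g)$. Hence
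$$F_0V^{>\be}\B_f=\J(f^\be),\q F_0V^{>(\ga,\al)}\B_g=\J(t^\ga g^\al),\q F_0V^{>\al}\B_h=\J(h^\al).\leqno(2.1.1)$$
\sk
The {\it leading coefficient} of an element of $F_k\B_h$ is its coefficient of $\dd_\tau^k$. It equals $(-h)^k$ times the coefficient of $\la^kh^\la$. The operator $\la$ multiplies it by $-h$, and a vector field $\xi$ multiplies it by $-\xi h$.
\msn
{\bf 2.2.~Proof of Theorem~2: (i), (ii) and sufficiency in (iii).} Fix $p$, and take $n>p$. Choose a rational $\al'>\al$ such that $V^{\al'}\B_h=V^{>\al}\B_h$, and such that $-\al'$ is not congruent modulo $\Z$ to a root of the $b$-function of $h$. Then $\OO_W[1/h]h^{-\al'}$ is a simple $\D_W$-module. Let $P$ be the Hodge module on $W$ obtained by direct image from $\{h\ne0\}$, with underlying module
$$\OO_W[1/h][\la]h^\la/(\la+\al')^n.$$
By (1.3.4), reduction modulo $(\la+\al')^n$ identifies $F_pV^{>\al}\B_h$ with $F_pP$.
\sk
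All composition factors of $P$ have support $W$. So $P$ has no nonzero submodule or quotient supported on $\phi=0$. Apply the last assertion of (H3) to the direct image $\iota_*P=P[\dd]$ by the graph embedding of $\phi$. It shows that the projection $P[\dd]\to P$ maps $F_pV^\ep(\iota_*P)$ onto $F_pP$ for $0<\ep\ll1$. Inside $P[1/\phi][\mu]\phi^\mu$ this projection is evaluation at $\mu=0$. By (1.3.4) and (1.2)(a),(b), we get
$$F_pV^{>\al}\B_h=V_p^{(\al',\ep)}(\OO,(h,\phi))\big|_{\mu=0}.\leqno(2.2.1)$$
\sk
Set $I:=((\la+\al')^n,(\mu+\ep)^n)$. We apply Theorem~(1.5) to $M=\OO$ and to
$$N:=\OO_{T\times Z}[1/g][\la,\mu]\,g^\la(t^\one)^\mu/I,$$
the Hodge module on $T\times Z$ obtained by direct image from $\{g\ne0\}$. Then
$$f^*N=\OO_W[1/\phi h][\la,\mu]\,h^\la\phi^\mu/I.$$
On $\{\phi h\ne0\}$ its Hodge filtration is the one in (1.2), since $K_0$ is a variation of mixed Hodge structure near these points. By (H2) it is the direct image from this open set. By (1.2)(a),(b), the inclusion (1.5.1) therefore reads
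$$V_p^{(\al',\ep)}(\OO,(h,\phi))\subset\sum_{\be,\,q}F_qV^\be\B_f*\pi\bigl(V_{p-q}^{(\one-\be,\al',\ep)}(\OO,(t,g,t^\one))\bigr).\leqno(2.2.2)$$
Here nothing is lost modulo $I$, because both sides consist of polynomials of degree $\les p<n$ in $\la,\mu$.
\sk
Put $s':=s+\mu\one$. By (1.2)(e), comparing $(t,g,t^\one)$ with $(t,g,1)$, and by (1.2)(d) for the constant function $1$ on a point, we have
$$V_q^{(\ga,\al',\ep)}(\OO,(t,g,t^\one))=\sum_{i\ges0}\mu^i\,V_{q-i}^{(\ga+\ep\one,\al')}(\OO,(t,g)),$$
where the right-hand side is written in the variables $s',\la$. Evaluation at $\mu=0$ commutes with $\pi$ and with $*$. So (2.2.1--2) give
$$F_pV^{>\al}\B_h\subset\sum_{\be+\ga=(1+\ep)\one}\,\sum_q\,F_qV^\be\B_f*F_{p-q}V^{(\ga,\al')}\B_g,\leqno(2.2.3)$$
with $\be,\ga\in\Q^r$. This is an equality whenever (1.5.1) is.
\sk
We may take $\al'$ arbitrarily close to $\al$, and then $\ep$ arbitrarily small. By (1.3.3), the sum of the right-hand sides of (2.2.3) over all such choices is
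$$\sum_{\be+\ga=\one}\,\sum_q\,F_qV^{>\be}\B_f*F_{p-q}V^{>(\ga,\al)}\B_g\q\q(\be,\ga\in\Q^r).$$
The terms of this sum are invariant under $(\be,\ga)\mapsto(\be+e_a,\ga-e_a)$. This follows from (1.2)(c), (1.4.1) and the identity $\theta_at_a=t_a(\theta_a+1)$. So we may assume $\be\in[0,1)^r$. Since the inequalities defining $V^>$ are strict, we may increase $\be$ slightly and assume $\be\in(0,1)^r$. This proves (i), and equality under (L).
\sk
For (ii), note that all the modules $K_0$ used above are direct images of variations from one open subset of $W\times T$, defined by $\phi(y)\,g(f(y)/v,z)\ne0$. Their characteristic varieties lie in the union of the conormal bundles for a single Whitney stratification. Hence one open set of $c$ works for all $p$, $\al$, $\al'$, $\ep$.
\msn
{\bf 2.3.~Proof of Theorem~2: necessity in (iii).} Suppose that (2) is an equality for some $g$, for $\al=0$, and for all $p$. Let $\af\subset\OO_W$ be the ideal generated by $h$ and its partial derivatives. We first show that
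$$\eta_a:=f^*(\theta_ag)\ \hbox{is integral over}\ \af\q\q(a=1,\dots,r).\leqno(2.3.1)$$
\sk
Take $\be=\ga=\frac12\one$. By (2.1.1) and (1.2)(a), we have
$$s_a^k\phi f^s\in F_kV^{>\be}\B_f,\q\q t^\one g^\la\in F_0V^{>(\ga,0)}\B_g.$$
Their product $\phi\,f^*(\theta_a^k(t^\one g^\la))$ then belongs to $F_kV^{>0}\B_h$. Its leading coefficient is $\pm\phi^2\eta_a^k$. Thus
$$\phi^2\eta_a^k\in\J_k(h^0)\q\q(k\in\N).\leqno(2.3.2)$$
\sk
Write $V^{>0}\B_h=V^{\al'}\B_h$ with $\al'>0$, and $V_k:=F_kV^{\al'}\B_h$. Multiplication by $\la+\al'$ on the Hodge modules $P$ of (2.2) is strict. By (1.3.4) this gives
$$V_{k+1}/(\la+\al')V_k\cong F_{k+1}^W(\OO_W[1/h]h^{-\al'}).$$
The filtration on the right is good. Hence there is $k_0$ with $V_{k+1}=F_1\D_W\cdot V_k+\la V_k$ for $k\ges k_0$. Taking leading coefficients, we get $\J_{k+1}(h^0)\subset\af\,\J_k(h^0)$ for $k\ges k_0$. So (2.3.2) yields $\phi^2\eta_a^k\in\af^{k-k_0}$ for all $k\ges k_0$. The valuative criterion for integral dependence now gives (2.3.1).
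\sk
Now choose $Z:=Y\times\C^r$, with points $(y',w)$, and
$$g:=\sum_aw_a\,(t_a-f_a(y')),\q\hbox{so that}\q h=\sum_aw_a\,(f_a(y)-f_a(y'))\ne0.$$
Then $\eta_a=w_af_a(y)$. By (2.3.1), locally on $W$ we have $|w_af_a(y)|\les C(|h|+\|dh\|)$. On $\{y'=y\}$ the function $h$ and its derivatives in $w$ vanish. Its differentials in $y$ and $y'$ there are $\pm\sum_bw_b\,df_b(y)$. This gives (L) for $|w|\les1$ by compactness, and for all $w$ by homogeneity. The proof of Theorem~2 is complete.
\msn
{\bf 2.4.~Proofs of Theorem~1 and the corollaries.} Theorem~1 is the case $p=0$ of Theorem~2, by (2.1.1).
\sk
We prove Corollary~1. Put $B:=\prod_a(\JC(f_a)\cap(0,1])$, and $I_b:=\J(t^{\one-b}g^\al)$ for $b\in B$. By the right-continuity of multiplier ideals, the equality (1) can be written
$$\J(h^\al)=\sum_{b\in B}\J(f^{b-\ep\one})\cdot f^*I_b\q\q(0<\ep\ll1).$$
Choose a vector space complement $G_{a,b_a}$ of $\J(f_a^{b_a})$ in $\J(f_a^{b_a-\ep})$, and set $G_b:=\bigotimes_aG_{a,b_a}$. Since $\J(f_a^{x+1})=f_a\J(f_a^x)$ for $x\ges0$, we have for every $n$
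$$\OO_Y/(f_1^n,\dots,f_r^n)=\bigoplus_{b'\in B}G_{b'}\otimes\OO_S/(t_1^n,\dots,t_r^n).$$
In this decomposition the image of $\J(f^{b-\ep\one})$ is $\bigoplus_{b'}G_{b'}\otimes(t^{e(b,b')})$. Here the $a$-th entry of $e(b,b')$ is $1$ if $b'_a<b_a$, and $0$ otherwise. We have $t^{e(b,b')}I_b\subset I_{b'}$, with equality for $b=b'$. So the image of $\J(h^\al)$ is the direct sum of the $G_b$ tensored with the images of the $I_b$. The $G_b$ are nonzero and independent of $\al$. Corollary~1 now follows from Krull's intersection theorem, letting $n\to\infty$.
\sk
We prove Corollary~2. First apply Theorem~2 with $Y=S$ and $f=t$. As $\J(t^\be)=\OO_S$ for $\be\in(0,1)^r$, we see that $F_qV^{>(\ga,\al)}\B_g\subset F_q\B_g$ for $\ga\in(0,1)^r$. Thus the $\J_q(t^\ga g^\al)$ are ideals of $\OO_{S\times Z}$. For $f$ in separate variables, (1.2)(d) gives
$$F_qV^{>\be}\B_f=\sum_{|k|=q}F_{k_1}V^{>\be_1}\B_{f_1}\boxtimes\dots\boxtimes F_{k_r}V^{>\be_r}\B_{f_r}.$$
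The operator $-\dd_{t_a}$ multiplies leading coefficients in $\B_g$ by $\dd_{t_a}g$. Taking leading coefficients in the equality (2), we obtain (3).
\sk
For $\al\in[0,1)$, one has $\alt_y(h)>p+\al$ if and only if $\J_p(h^\al)_y$ is the unit ideal, see \cite{Sa3}, \cite{SY}. By (3), this happens if and only if there are $\be\in(0,1)^r$ and $k,q$ with $|k|+q=p$ such that
$$k_a+\be_a<\alt_{y_a}(f_a),\q k_a=0\ \hbox{ if }\ \dd_{t_a}g(0)=0,\q\J_q(t^{\one-\be}g^\al)_0=\OO_{S,0}.$$
This condition involves only $g$ and the $\alt_{y_a}(f_a)$. If $dg(0)=0$, then $k=0$, and only the log canonical thresholds $\min\{1,\alt_{y_a}(f_a)\}$ matter. When they are all $1$, the condition is the same as for $f=t$. Corollary~2 follows.
\msn
{\bf 2.5.~Proof of Theorem~3.} We may substitute one variable at a time, absorbing the others into $Z$. So assume $r=1$. Below, $\Omega\subset Y$ and $\Omega'\subset Z$ are small balls around $y$ and $z$, and $\Delta$ is a small disc containing $f(\Omega)$.
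\sk
We first prove $\supset$. Let $x\in\J(f^\be)$. An embedded resolution over $\overline\Omega$ is covered by finitely many polydiscs on which $f$ is a monomial in the coordinates $\zeta_i$. On each of them the measure $|x|^2dV$ is at most
$$C\,|f|^{2\be}\prod_i|\zeta_i|^{2\eta-2}\,dV\q\hbox{for some}\q\eta>0.$$
Integrate first in a variable $\zeta_i$ that divides $f$, bounding $|\zeta_i|^{2\eta}$ by a constant. This shows that the direct image of $|x|^2dV$ by $f$ is at most $C|t|^{2\be-2}dV(t)$. By Fubini's theorem, $x\cdot f^*\J(\varphi+(1-\be)\log|t|)\subset\J(\varphi\circ f)$.
\sk
For $\subset$, let $u\in\J(\varphi\circ f)$. By strong openness \cite{GZ} and H\"older's inequality, $|u|^2e^{-2\varphi\circ f}|f|^{-2\delta}$ is integrable on $\Omega\times\Omega'$ for some $\delta\in(0,1)$. We use the Ohsawa-Takegoshi theorem in the form of \cite{De} to extend $u$ from the hypersurface $t=f$ (compare the use of this theorem in \cite{DK}). It gives a holomorphic function $\widetilde u$ on $\Omega\times\Delta\times\Omega'$, restricting to $u$, such that $|\widetilde u|^2e^{-2\varphi}|t|^{-2\delta}|t-f|^{\delta-2}$ is integrable. Restricting the integral to $|f|<|t|$, we get
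$$\int_{\Delta\times\Omega'}e^{-2\varphi}\,|t|^{-2-\delta}\Bigl(\int_{\Omega\cap\{|f|<|t|\}}|\widetilde u|^2\Bigr)<\infty.\leqno(2.5.1)$$
\sk
Let $\mf$ be the maximal ideal of $\OO_{Y,y}$. Let $\ell$ be a linear form on $\OO_{Y,y}/\mf^n$ vanishing on $\J(f^b)$, where $b>0$. We claim that
$$|\ell(w)|^2\les C\rho^{-2b-\delta/2}\int_{\Omega\cap\{|f|<\rho\}}|w|^2\q\q(w\in\OO(\Omega),\ 0<\rho<1),\leqno(2.5.2)$$
with $C$ independent of $w$ and $\rho$. This is a standard cut-off argument. Let $\chi$ be a smooth function of $|f|/\rho$, equal to $1$ for $|f|\les\rho/2$ and to $0$ for $|f|\ges\rho$. Put
$$\Phi:=2b\log|f|+(\delta/4)\log(|f|^2+\rho^2).$$
On $|f|\les\rho$ we have $i\dd\bar\dd\Phi\ges(\delta/16)\rho^{-2}\,i\,df\wedge d\bar f$. So the norm of $\bar\dd\chi$ with respect to $i\dd\bar\dd\Phi$ is bounded independently of $\rho$. H\"ormander's estimate gives a solution of $\bar\dd w'=w\,\bar\dd\chi$ such that $\int_\Omega|w'|^2e^{-\Phi}$ is bounded by the right-hand side of (2.5.2). Near $y$ the function $w'$ is holomorphic and lies in $\J(f^b)$. Hence $\ell(w)=\ell(\chi w-w')$. The function $\chi w-w'$ is holomorphic on $\Omega$. Its squared $L^2$ norm satisfies the same bound, because $\Phi$ is uniformly bounded above. Cauchy's estimates give (2.5.2).
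\sk
Choose germs $x_i$ and numbers $b_i>0$ such that the $x_i$ form a basis of $\OO_{Y,y}/\mf^n$ adapted to the filtration by the ideals $\J(f^b)$. That is, $x_i\in\J(f^b)$ for $b<b_i$, and the dual form $\ell_i$ vanishes on $\J(f^{b_i})$. Applying $\ell_i$ in the variables of $Y$, we have
$$\widetilde u\equiv\sum_ix_i\,\ell_i(\widetilde u)\q\hbox{mod}\ \mf^n.$$
Take a positive rational number $k+\be$ in $(b_i-\delta/4,b_i)$, with $k\in\N$ and $\be\in(0,1)$. Then $x_i=f^kx'_i$ with $x'_i\in\J(f^\be)$. By (2.5.1--2),
$$t^k\ell_i(\widetilde u)\in\J(\varphi+(1-\be)\log|t|).$$
Setting $t=f$, we see that $u$ belongs to the right-hand side of (4) modulo $\mf^n$. As $n$ is arbitrary, Krull's intersection theorem finishes the proof of Theorem~3.
\msn
{\bf Examples~2.6.} (i) Let $r\ges2$, and let $g$ be homogeneous of degree $d$, such that $t_1\cdots t_r\,g$ defines a reduced divisor with simple normal crossings in $\PP^{r-1}$. Blowing up the origin, we find for $\al\in(0,1)$ and $\be\in(0,1)^r$
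$$\J(t^{\one-\be}g^\al)=(t_1,\dots,t_r)^{\lfloor d\al-|\be|\rfloor+1},$$
where a non-positive power is the unit ideal. Assume (L). Since $f^k\J(f^\be)=\J(f^{\be+k})$ for $k\in\N^r$, Theorem~1 and right-continuity give
$$\J(h^\al)=\sum_{|\be|>d\al}\J(f^\be)=\sum_{|\be|=d\al}\J(f^\be)\q\q(\be\in\Q_{\ges0}^r).$$
For $g=t_1+t_2$ and $f$ in separate variables, this is \cite[Theorem 1, (1)]{MSS}. The analytic case of that formula follows in the same way from Theorem~3.
\sk
(ii) Condition (L) cannot be weakened to smoothness of $f$ over the torus, even for $p=0$. Take $f=(x,\,x+x^2y)$, which is an open embedding on $x\ne0$, and $g=t_2-t_1$. Then $h=x^2y$, so $\J(h^\al)=(x)$ for $\al\in[\frac12,1)$. At the origin, $\J(f^\be)$ is trivial for $|\be|<1$, and $\J(t^{\one-\be}g^\al)$ is trivial for $|\be|>\al$. Hence the right-hand side of (1) is the unit ideal there. Note that the proof in (2.3) uses all $p$; we do not assert that equality in (1) alone implies (L).

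\end{document}
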